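\documentclass[aps,pra,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\ket}[1]{\lvert#1\rangle}
\newcommand{\bra}[1]{\langle #1\rvert}
\newcommand{\dn}{d\vec n}
\newcommand{\Da}{D^{\rm anti}}
\newcommand{\Dp}{D^{\parallel}}

\begin{document}
\title{Antiparallel spins square the disturbance: the full-state
information-disturbance tradeoff for direction estimation at large spin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the large-spin form of the optimal tradeoff between directional
information and full-state disturbance for a direction encoded in two
spin-coherent states. At every fixed score $1/2<I<1$, the least
disturbance of two parallel spins $j$ is $\Dp\sim E/(4j)$, whereas for
two antiparallel spins it is $\Da\sim(\Dp)^2$. Here $E$ is the least
kinetic energy of a rigid rotor with mean orientation $2I-1$. The
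antiparallel advantage therefore grows without bound. Both laws are
cases of a single formula for spins of unequal length. The converse
follows from an inequality, valid for every instrument and every spin,
in which the fluctuation of the squared total angular momentum
multiplies the square root of the disturbance. An explicit covariant
instrument attains it asymptotically. We also obtain the exact
weak-measurement coefficient for every $j$, which is exponentially small
for antiparallel spins, and prove that for all sufficiently large $j$
the antiparallel curve lies below the entire parallel curve. With
entangled signals the least disturbance is of order $j^{-4}$.
\end{abstract}
\maketitle

\section{Introduction}

Nonorthogonal quantum states cannot be probed without being altered, and
an information-disturbance tradeoff specifies how small the alteration
can be made \cite{FuchsPeres}. In state estimation, optimal tradeoffs
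are known for a single pure state \cite{Banaszek}, for several copies
when the output is tested on one copy
\cite{BanaszekDevetak,MistaFiurasek}, and for a spin-coherent state
scored by its overlap with the guess \cite{SacchiSCS}. This paper
concerns a spatial direction carried by two spins. The information $I$
is the mean of $(1+\cos\theta)/2$, with $\theta$ the angle between the
true and guessed directions. The disturbance is $D=1-F$, with $F$ the
mean fidelity of the complete output with the complete input.

Gisin and Popescu \cite{GisinPopescu} discovered that two antiparallel
spin-$1/2$ particles indicate a direction better than two parallel ones.
For large spin $j$ this gain is a factor of two: the least error $1-I$
is asymptotically $1/(4j)$ for a parallel pair \cite{MassarPopescu} and
$1/(8j)$ for an antiparallel pair \cite{BaganProduct}. Entangled signals
reach an error of order $j^{-2}$ \cite{BaganOpt,PeresScudo}.

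The back action on an antiparallel spin-$1/2$ pair was studied by Zhang
{\it et al.} \cite{Zhang}, with a fidelity that tests one output spin.
The closest work to ours is that of Sacchi \cite{Sacchi}, who introduced
the full-state problem and reduced it to a semidefinite program with
$2j+1$ multipliers. He computed the optimal curves numerically for
$j=1/2$ and $j=1$, and found the antiparallel curve to be the lower one.
For arbitrary $j$ he evaluated the maximum-information endpoint, where
the antiparallel and parallel disturbances tend to
$8\sqrt2-11\simeq0.314$ and $1/2$, respectively. The rest of the
higher-spin curve was left open.

Here we solve the interior of the tradeoff at large spin. The two
encodings turn out to differ in their scaling with $j$. For every fixed
$1/2<I<1$ we prove that
\begin{equation}
 \lim_{j\to\infty}4j\,\Dp=E(2I-1),\qquad
 \lim_{j\to\infty}(4j)^2\Da=E(2I-1)^2 ,
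 \label{eq:intro}
\end{equation}
where $E$ is the rotor energy defined in Eq.~(\ref{eq:E}). Reversing one
of the two spins thus squares the least disturbance. The same asymptotic
laws hold when $I\to1$, as long as $j(1-I)\to\infty$. We derive
Eq.~(\ref{eq:intro}) from a formula for any number of up and down
spin-$1/2$ constituents, Eq.~(\ref{eq:main}).

The lower bound comes from a new inequality, Eq.~(\ref{eq:ineq}), which
identifies the relevant resource as the variance of $\vec J^{\,2}$. The
matching instrument uses a known idea: the best overlap between two pure
states under a symmetric transformation is obtained by aligning them in
each irreducible sector \cite{MarvianSpekkens}. A similar contrast
between linear and quadratic losses is known in cloning. Adding one copy
to $N$ copies costs an infidelity of order $1/N$ for arbitrary pure
states \cite{Werner}, but of order $1/N^2$ for phase states in fixed
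dimension \cite{Herasymenko}. Overlaps between distributions of sector
labels also govern the asymptotic cloning of clock states and mixed
states \cite{ChiribellaYang,FeiWang}.

Section~\ref{sec:form} fixes the notation. Section~\ref{sec:ineq}
derives the inequality and Sec.~\ref{sec:instr} constructs the
instrument. They are combined in Sec.~\ref{sec:main}. The two ends of
the curve, and the comparison of the encodings at all scores, are
treated in Sec.~\ref{sec:ends}. Appendices~\ref{app:rotor}
and~\ref{app:hell} contain the auxiliary estimates, and
Appendix~\ref{app:ent} deals with entangled signals.
Appendix~\ref{app:m0} proves that the optimal endpoint output has $m=0$
for every $j$, as observed numerically in Ref.~\cite{Sacchi}.

\section{Formulation}
\label{sec:form}

\subsection{Instruments and figures of merit}

Let $V_g$ be a finite-dimensional representation of ${\rm SU}(2)$ with
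generators $\vec J$, and let the fiducial state obey
$J_z\ket\psi=m\ket\psi$. Up to a phase, the signal
$\ket{\psi_g}=V_g\ket\psi$ depends only on $\vec n=g\vec z$. The
invariant measures $dg$ and $\dn$ are normalized to one. We take the
Hilbert space ${\cal H}$ to be the span of the signals, since an output
outside this span can be mapped back into it without lowering the
fidelity.

An instrument is a family of Kraus operators $A_r$ with
$\sum_rA_r^\dagger A_r=\openone$, together with a guessed unit vector
$\vec u_r$ for each $r$. The label $r$ includes both the outcome and the
Kraus index, and the sum may be an integral. We express the information
through the mean alignment $\xi=2I-1$. Then
\begin{equation}
 \xi=\sum_r\int dg\;\vec u_r\cdot\vec n\,\|A_r\psi_g\|^2,\qquad
 F=1-D=\sum_r\int\dn\,|f_r(\vec n)|^2,\qquad
 f_r(\vec n)=\bra{\psi_g}A_r\ket{\psi_g}.
 \label{eq:merit}
\end{equation}
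These are the figures of merit of Ref.~\cite{Sacchi}. The optimal curve
$D(\xi)$ is the least disturbance among instruments with alignment at
least $\xi$, and is nondecreasing. Requiring exactly $\xi$ gives the
same curve for $\xi\ge0$, because the guess can be randomized.
Throughout, the symbol $\sim$ means that the ratio of the two sides
tends to one.

\subsection{Signal states and sector weights}

The two encodings can be treated together by considering
\begin{equation}
 \ket{\psi^{a,b}}=\ket{j_1,j_1}\ket{j_2,-j_2},\qquad
 a=2j_1\ge b=2j_2\ge0 .
\end{equation}
This is equivalent to $a$ spin-$1/2$ particles pointing up and $b$
pointing down. We denote its optimal curve by $D_{a,b}$. With $N=2j$,
the antiparallel and parallel pairs correspond to
\begin{equation}
 \Da=D_{N,N},\qquad \Dp=D_{2N,0}.
\end{equation}

Put $m=(a-b)/2$, $S=(a+b)/2$, and $\lambda_\ell=\ell(\ell+1)$. The state
decomposes as $\sum_{\ell=m}^S(p^{a,b}_\ell)^{1/2}\ket{\ell,m}$, with
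Clebsch-Gordan weights \cite{Edmonds}
\begin{equation}
 p^{a,b}_\ell=(2\ell+1)\frac{a!\,b!}{(S-\ell)!\,(S+\ell+1)!}.
 \label{eq:p}
\end{equation}
We set $p^{a,b}_\ell=0$ for $\ell>S$. Let
$\gamma=\bra\uparrow g\ket\uparrow$ and $s=|\gamma|^2=(1+n_z)/2$. In
terms of the Wigner matrices ${\cal D}^\ell$,
\begin{equation}
 \bra{\psi^{a,b}}V_g\ket{\psi^{a,b}}=\gamma^a\bar\gamma^{\,b}
 =\sum_\ell p^{a,b}_\ell\,{\cal D}^\ell_{mm}(g).
 \label{eq:char}
\end{equation}
Multiplication by $s$ therefore replaces $(a,b)$ with $(a+1,b+1)$.

We also need a few moments of $\vec J^{\,2}$. Write
$Y=\vec J^{\,2}-m^2-S$ and
$\ket{e_t}=\ket{j_1,j_1-t}\ket{j_2,-j_2+t}$. The ladder relations give
$Y\ket{e_0}=\sqrt{ab}\,\ket{e_1}$ and, for $b\ge1$,
\[
 Y\ket{e_1}=\sqrt{ab}\,\ket{e_0}+(a+b-2)\ket{e_1}
 +2\sqrt{(a-1)(b-1)}\,\ket{e_2}.
\]
Hence, in the state $\psi^{a,b}$,
\begin{equation}
 \langle Y\rangle=0,\qquad \langle Y^2\rangle=ab,\qquad
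 \langle Y^4\rangle\le\tfrac94\,ab\,(a+b)^2,\qquad
 \langle J_x^2+J_y^2\rangle=\frac{a+b}2 .
 \label{eq:moments}
\end{equation}

\subsection{Rotor energy}

Let $\varepsilon(\mu)$ be the lowest eigenvalue of
$-\nabla^2-\mu n_z$ on the unit sphere, which describes a rigid rotor in
a uniform field. In the basis $\sqrt{2\ell+1}P_\ell(n_z)$ this operator
is tridiagonal, with diagonal entries $\lambda_\ell$ and off-diagonal
entries $-\mu(\ell+1)/\sqrt{(2\ell+1)(2\ell+3)}$. Define
\begin{equation}
 E(\xi)=\sup_{\mu\ge0}\,[\varepsilon(\mu)+\mu\xi],\qquad \xi<1 .
 \label{eq:E}
\end{equation}
Legendre transforms of this kind also occur in energy-constrained group
estimation \cite{Hayashi}.

The following properties are derived in Appendix~\ref{app:rotor}. The
function $E$ is continuous and nondecreasing, and vanishes for
$\xi\le0$. For $0\le\xi<1$ it is the minimum of $\int\dn\,|\nabla f|^2$
over normalized wave functions with $\int\dn\,n_z|f|^2=\xi$. The minimum
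is attained by a smooth real function of $n_z$. Finally,
\begin{equation}
 E(\xi)\ge\frac{\xi^2}{1-\xi^2}\quad(0\le\xi<1),\qquad
 E(\xi)\sim\frac1{2(1-\xi)}\quad(\xi\to1).
 \label{eq:Eprop}
\end{equation}

\section{An information-disturbance inequality}
\label{sec:ineq}

In this section $\psi$ is any eigenvector of $J_z$, and the instrument
need not be covariant. Define
\begin{equation}
 G=\langle J_x^2+J_y^2\rangle,\qquad
 \ket\chi=(\vec J^{\,2}-\langle\vec J^{\,2}\rangle)\ket\psi,\qquad
 \sigma=\|\chi\|,\qquad
 T=\sum_r\int\dn\,|\nabla f_r|^2 .
\end{equation}
Thus $\sigma$ is the standard deviation of $\vec J^{\,2}$, and $T$
measures how strongly the survival amplitudes $f_r$ depend on the
direction. We bound $T$ from below by the information and from above by
the disturbance.

For the lower bound, note that $\|A_r\psi_g\|^2-|f_r|^2$ is nonnegative,
with total weight $D$. Hence
\begin{equation}
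 \sum_r\int\dn\;\vec u_r\cdot\vec n\,|f_r|^2\ge\xi-D .
 \label{eq:xif}
\end{equation}
The operator $-\nabla^2-\mu\,\vec u_r\cdot\vec n$ has lowest eigenvalue
$\varepsilon(\mu)$ for each $r$. Summing the variational inequalities
gives $T\ge\varepsilon(\mu)F+\mu(\xi-D)$ for all $\mu\ge0$. For $F>0$
this means
\begin{equation}
 T\ge F\,E\!\left(\frac{\xi-D}F\right).
 \label{eq:Tlow}
\end{equation}

For the upper bound, let $\partial_i$ be the left-invariant derivatives
on ${\rm SU}(2)$, so that $\partial_i\psi_g=-iV_gJ_i\psi$. They are
anti-Hermitian with respect to $dg$ and obey
$[\partial_x,\partial_y]=\partial_z$. For a function of $\vec n$ one has
$\partial_zf=0$ and $|\nabla f|^2=|\partial_xf|^2+|\partial_yf|^2$. With
$\Delta=\partial_x^2+\partial_y^2$ and $\chi_g=V_g\chi$, the signal
satisfies
\begin{equation}
 \Delta\psi_g=-G\,\psi_g-\chi_g .
 \label{eq:lap}
\end{equation}

Introduce four vector-valued functions of $(r,g)$,
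\begin{equation}
 \Psi=A_r\psi_g,\qquad X=A_r\chi_g,\qquad \Xi=f_r\psi_g,\qquad
 \Theta=2\sum_{i=x,y}(\partial_if_r)\,\partial_i\psi_g-f_r\chi_g ,
\end{equation}
with scalar product
$(\cdot,\cdot)=\sum_r\int dg\,\langle\cdot|\cdot\rangle$. Completeness
of the instrument gives $\|\Psi\|=1$, $\|X\|=\sigma$, and $(\Psi,X)=0$.
Moreover $\|\Xi\|^2=(\Xi,\Psi)=F$, so that
\begin{equation}
 \|\Psi-\Xi\|^2=D,\qquad \|\Xi-F\Psi\|^2=FD .
 \label{eq:norms}
\end{equation}
By Eq.~(\ref{eq:lap}) and the Leibniz rule,
\[
 (\Xi,\Delta\Psi)=-GF-(\Xi,X),\qquad
 (\Delta\Xi,\Psi)=-T-GF+(\Theta,\Psi).
\]
The left-hand sides are equal. Since $\Theta$ is pointwise orthogonal to
$\psi_g$, and $(\Psi,X)=0$, it follows that
\begin{equation}
 T=(\Theta,\Psi)+(\Xi,X)=(\Theta,\Psi-\Xi)+(\Xi-F\Psi,X).
 \label{eq:identity}
\end{equation}

It remains to compute $\|\Theta\|$. The vector $\chi$ has magnetic
number $m$, so it is orthogonal to $J_x\psi$ and $J_y\psi$. For
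$i,k\in\{x,y\}$ one has
$\langle J_iJ_k\rangle=(G\delta_{ik}+im\epsilon_{ik})/2$. The
antisymmetric part does not contribute, because
\[
 \int dg\,\big(\overline{\partial_xf}\,\partial_yf
 -\overline{\partial_yf}\,\partial_xf\big)
 =-\int dg\,\bar f\,\partial_zf=0 .
\]
Therefore $\|\Theta\|^2=2GT+\sigma^2F$. Applying the Cauchy-Schwarz
inequality to Eq.~(\ref{eq:identity}) and using Eq.~(\ref{eq:norms}), we
obtain
\[
 T-\sigma\sqrt{FD}\le\sqrt{D\,(2GT+\sigma^2F)} .
\]
If the left-hand side is positive, squaring and dividing by $T$ gives
$T\le2\sigma\sqrt{FD}+2GD$. Otherwise the same bound is immediate.
Together with Eq.~(\ref{eq:Tlow}), this proves that every instrument
with $F>0$ and alignment at least $\xi$ obeys
\begin{equation}
 \boxed{\;F\,E\!\left(\frac{\xi-D}{F}\right)
 \le2\sigma\sqrt{FD}+2GD .\;}
 \label{eq:ineq}
\end{equation}

A signal confined to one irreducible sector has $\sigma=0$, and the
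rotor energy that can be extracted is then linear in $D$. Coherence
between sectors adds a term proportional to $\sqrt D$, which dominates
at small disturbance.

For $\psi^{a,b}$, Eq.~(\ref{eq:moments}) gives $\sigma=\sqrt{ab}$ and
$2G=a+b$. Write $E'=E((\xi-D)/F)$. When $E'>0$, solving the quadratic
inequality (\ref{eq:ineq}) for $\sqrt{D/F}$ yields the finite-spin bound
\begin{equation}
 \sqrt{\frac DF}\ge\frac{E'}{\sqrt{ab}+\sqrt{ab+(a+b)E'}}
 \ge\frac{\sqrt{b+E'}-\sqrt b}{\sqrt{a+E'}} .
 \label{eq:finite}
\end{equation}

\section{Sector-matching instrument}
\label{sec:instr}

We use a rotor as a meter, with Hilbert space $L^2(S^2)$. Choose a
normalized real polynomial wave function
\begin{equation}
 f(\vec u)=\sum_{k=0}^K\alpha_k\sqrt{2k+1}\,P_k(u_z),\qquad
 \xi_f=\int d\vec u\,u_zf^2,\qquad
 E_f=\int d\vec u\,|\nabla f|^2=\sum_k\alpha_k^2\lambda_k .
\end{equation}
An ideal measurement would produce $\ket\Omega=\ket\psi\otimes\ket f$,
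in which the meter points along the signal and the signal is intact. A
covariant isometry cannot do this, because it preserves the distribution
of the total angular momentum. We therefore reproduce $\Omega$ within
each sector and leave the sector weights unchanged.

Write $\ket\psi=\sum_\ell\sqrt{p_\ell}\,\ket{\ell,m}$ and
$\ket\Omega=\sum_\ell\sqrt{q_\ell}\,\ket{\Omega_\ell}$, where
$\Omega_\ell$ is a unit vector with total spin $\ell$ and magnetic
number $m$. If $q_\ell=0<p_\ell$, take for $\Omega_\ell$ the product of
$\ket{\ell,m}$ and the constant function. Each $\Omega_\ell$ generates
one spin-$\ell$ multiplet, and multiplets with different $\ell$ are
orthogonal. Hence
\begin{equation}
 W\ket{\ell,m}=\ket{\Omega_\ell}
\end{equation}
extends to a rotationally covariant isometry
$W:{\cal H}\to{\cal H}\otimes L^2(S^2)$. The instrument applies $W$,
measures the position $\vec u$ of the rotor, and guesses $\vec u$. Its
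Kraus operators are $A_{\vec u}\phi=(W\phi)(\vec u)$.

By covariance it suffices to consider the true direction $\vec z$. The
actual and ideal states differ by
\begin{equation}
 \|W\psi-\Omega\|=h(p,q)\equiv
 \Big[\sum_\ell(\sqrt{p_\ell}-\sqrt{q_\ell})^2\Big]^{1/2}.
\end{equation}
Now $F\ge|\bra\Omega W\ket\psi|^2=(1-h^2/2)^2$, and $\xi$ is the
expectation of $u_z$ in the state $W\psi$. Consequently
\begin{equation}
 D\le h(p,q)^2,\qquad \xi\ge\xi_f-2h(p,q).
 \label{eq:perf}
\end{equation}

The weights $q_\ell$ are found from the overlap of $\Omega$ with its
rotated copy. The meter contributes the factor
\begin{equation}
 \Phi=\sum_k\alpha_k^2P_k(2s-1)=\sum_{i=0}^K\phi_i\,s^i,\qquad
 \sum_i\phi_i=1,\qquad \sum_ii\,\phi_i=E_f .
 \label{eq:Phi}
\end{equation}
The two sum rules follow from $P_k(1)=1$ and $P_k'(1)=\lambda_k/2$. For
the signal $\psi^{a,b}$, Eq.~(\ref{eq:char}) then gives
\begin{equation}
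 q_\ell=\sum_{i=0}^K\phi_i\,p_\ell^{a+i,b+i}.
 \label{eq:q}
\end{equation}
Appendix~\ref{app:hell} shows that, for any fixed nonconstant $f$,
\begin{equation}
 h(p^{a,b},q)\sim\frac{\sqrt{b+E_f}-\sqrt b}{\sqrt a}
 \qquad(a\to\infty,\ \text{uniformly in }0\le b\le a).
 \label{eq:h}
\end{equation}
To leading order, the cost of the meter depends only on its kinetic
energy.

\section{Optimal tradeoff at large spin}
\label{sec:main}

\subsection{Spins of arbitrary lengths}

Fix $0<\xi<1$ and $\eta>0$, and write $E=E(\xi)>0$. Take the optimal
rotor state for an alignment slightly larger than $\xi$ and truncate its
Legendre series. By continuity of $E$, this provides a polynomial $f$
with $\xi_f>\xi$ and $E\le E_f\le(1+\eta)E$. By Eqs.~(\ref{eq:perf}) and
(\ref{eq:h}), the corresponding instrument has alignment at least $\xi$
for all large $a$. Since
\[
 \frac{\sqrt{b+E_f}-\sqrt b}{\sqrt{b+E}-\sqrt b}\le\frac{E_f}{E}
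\]
for every $b$, its disturbance is at most
$[(1+\eta)^2+o(1)](\sqrt{b+E}-\sqrt b)^2/a$, uniformly in $b$.

In particular $D_{a,b}(\xi)\to0$ uniformly in $b$. For an optimal
instrument we thus have $F\to1$ and $E'\to E$ in Eq.~(\ref{eq:finite}),
which gives the matching lower bound. As $\eta$ is arbitrary, we have
proved the main result: for every fixed $0<\xi<1$,
\begin{equation}
 \boxed{\;D_{a,b}(\xi)\sim
 \frac{\big(\sqrt{b+E(\xi)}-\sqrt b\,\big)^2}{a}
 \qquad(a\to\infty,\ \text{uniformly in }0\le b\le a).\;}
 \label{eq:main}
\end{equation}

\subsection{Comparison with the parallel-spin benchmark}

Setting $(a,b)=(4j,0)$ and $(a,b)=(2j,2j)$ in Eq.~(\ref{eq:main}) gives
\begin{equation}
 \Dp(\xi)\sim\frac{E(\xi)}{4j},\qquad
 \Da(\xi)\sim\frac{E(\xi)^2}{16j^2}\sim\big[\Dp(\xi)\big]^2 ,
 \label{eq:square}
\end{equation}
which is Eq.~(\ref{eq:intro}). The convergence is uniform on compact
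subsets of $0<\xi<1$, because the curves are monotone and $E$ is
continuous.

The two encodings have the same value of $G$, and even the same
transition probabilities between any two signals. In
Eq.~(\ref{eq:ineq}) they differ only through $\sigma$, which is zero for
the parallel pair and $2j$ for the antiparallel pair.

Equation~(\ref{eq:main}) also shows how the advantage builds up.
Reversing a single spin-$1/2$ constituent among arbitrarily many
multiplies the disturbance by $(\sqrt{1+E}-1)^2/E<1$. As soon as
$b\to\infty$, however slowly, one has $D_{a,b}\sim E^2/(4ab)$. At fixed
$a+b$ the balanced encoding is asymptotically the best one in this
family.

\paragraph*{Remark on entangled signals.}
Any $J_z$ eigenstate of two spins $j$ has $2\sigma\le N(N+1)$ and
$G\le N(N+1)$. At fixed $0<\xi<1$, Eq.~(\ref{eq:ineq}) therefore implies
\begin{equation}
 D(\xi)\ge[1-o(1)]\,\frac{E(\xi)^2}{16j^4}
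 \label{eq:ent}
\end{equation}
for all such signals. Appendix~\ref{app:ent} exhibits one with
$D(\xi)=O(j^{-4})$. The least disturbance thus scales as $j^{-1}$,
$j^{-2}$, and $j^{-4}$ for parallel, antiparallel, and optimal pure
encodings, respectively.

\section{Endpoints and comparison along the entire curve}
\label{sec:ends}

\subsection{Weak measurements at arbitrary spin}

We now fix $a\ge1$ and $b$, and let $\xi\to0$. Among ${\cal H}$-valued
functions on ${\rm SU}(2)$, let $\Pi$ be the orthogonal projector onto
those of the form $g\mapsto A\psi_g$. All the weights (\ref{eq:p}) are
positive, so the range of $\Pi$ consists of the combinations of
${\cal D}^\ell_{m'm}(g)$ with $\ell\le S$ and arbitrary coefficients in
${\cal H}$.

Consider the three functions $n_i\psi_g$. Their summed Gram kernel is
$(2s-1)\gamma^a\bar\gamma^{\,b}$, evaluated at the relative rotation. By
Eq.~(\ref{eq:char}), their total squared norm in the sector $\ell$ is
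$2p_\ell^{a+1,b+1}-p_\ell^{a,b}$. The projector $\Pi$ removes only the
sector $S+1$, whose weight is
\begin{equation}
 \omega=2p_{S+1}^{a+1,b+1}=2\binom{a+b+2}{a+1}^{-1}.
\end{equation}
By Schur's lemma, every linear function $f$ of $\vec n$ then satisfies
\begin{equation}
 \|\Pi(f\psi)\|^2=(1-\omega)\|f\|^2 .
 \label{eq:Pi}
\end{equation}

To obtain a lower bound, decompose $A_r=\sum_kA_{rk}$ into tensor
operators of rank $k$. The expectation $f_{rk}$ of $A_{rk}$ is a
spherical harmonic of degree $k$. Put $t_k=\sum_r\|f_{rk}\|^2$. The
nonnegative quadratic form
\[
 d(A)=\int dg\,\big(\|A\psi_g\|^2-|\bra{\psi_g}A\ket{\psi_g}|^2\big)
\]
is rotationally invariant, so $D=\sum_{r,k}d(A_{rk})$. If $d(A)=0$,
every $\psi_g$ is an eigenvector of $A$. The eigenvalue is constant by
continuity, and hence $A\propto\openone$. Thus $d$ is positive definite
on the ranks $k\ge1$, and $\sum_{k\ge1}t_k=O(D)$ with a constant that
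depends only on $a$ and $b$.

For $k=1$, Eq.~(\ref{eq:Pi}) gives
\[
 \|f_{r1}\|^2=\big(\Pi(f_{r1}\psi),A_{r1}\psi\big)
 \le\sqrt{1-\omega}\,\|f_{r1}\|\,\|A_{r1}\psi\| ,
\]
where the norms and the scalar product are those of functions of $g$.
It follows that $D\ge t_1\omega/(1-\omega)$. In Eq.~(\ref{eq:xif}) the
constant part of $f_r$ couples only to its linear part. Using
$t_0\le1$, we find
\begin{equation}
 \xi\le\frac2{\sqrt3}\sqrt{t_0t_1}+O(D)
 \le\sqrt{\frac{4(1-\omega)}{3\omega}\,D}+O(D).
 \label{eq:weaklow}
\end{equation}

To attain this bound, define a vector operator $\vec R$ by
$R_i\psi_g=[\Pi(n_i\psi)](g)$, and let $Z=\sum_iR_i^\dagger R_i$.
Covariance and Eq.~(\ref{eq:Pi}) give
$\bra{\psi_g}\vec R\ket{\psi_g}=(1-\omega)\vec n$ and
$\bra{\psi_g}Z\ket{\psi_g}=1-\omega$. For small $\epsilon$ the operators
\begin{equation}
 A_{\vec u}=\sqrt{\openone-\epsilon^2Z}
 +\sqrt3\,\epsilon\,\vec u\cdot\vec R
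\end{equation}
form an instrument, for which
\[
 \xi=\frac2{\sqrt3}(1-\omega)\epsilon+O(\epsilon^3),\qquad
 D=\omega(1-\omega)\epsilon^2+O(\epsilon^4).
\]
This saturates Eq.~(\ref{eq:weaklow}) to leading order, so
$D_{a,b}(\xi)/\xi^2\to3\omega/[4(1-\omega)]$. In particular, for every
$j$,
\begin{equation}
 \lim_{\xi\to0^+}\frac{\Da(\xi)}{\xi^2}
 =\frac{3}{4\left[\binom{4j+1}{2j}-1\right]},\qquad
 \lim_{\xi\to0^+}\frac{\Dp(\xi)}{\xi^2}=\frac3{8j}.
 \label{eq:weak}
\end{equation}
The ratio of the two coefficients is $1/2$, $2/9$, and $3/34$ for
$j=1/2$, $1$, and $3/2$, and decreases exponentially with $j$.

\subsection{Approach to maximum information}

Next let $N=2j\to\infty$ and $\xi\to1$ together, and put
\begin{equation}
 v=\frac1{2N(1-\xi)},
\end{equation}
so that $E(\xi)\sim Nv\to\infty$. The largest alignment available to the
parallel pair is $N/(N+1)$ \cite{MassarPopescu,Sacchi}. We restrict
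attention to this range, in which $v\le\frac12+\frac1{2N}$.

For the antiparallel pair, take $k=\lceil Nv\rceil+1$. By
Eq.~(\ref{eq:char}), the map
\[
 \psi_g^{N,N}\mapsto\psi_g^{N-k,N-k}\otimes\psi_g^{k,k}
\]
preserves scalar products and so extends to an isometry. Perform the
maximum-information measurement of Ref.~\cite{Sacchi} on the second
factor. By Eq.~(\ref{eq:xik}) its alignment $\xi_k$ is at least $\xi$.
Then embed the first factor in the original space by
$\ket{\ell,m'}\mapsto\ket{\ell,m'}$. The resulting disturbance is at
most $h(p^{N,N},p^{N-k,N-k})^2$.

Equation~(\ref{eq:h}) with $\alpha_0^2=\alpha_1^2=1/2$, for which
$\Phi=s$, gives $h(p^{t-1,t-1},p^{t,t})\sim1/(2t)$. Summing over
$N-k<t\le N$ by the triangle inequality, and using $k\sim Nv$, we obtain
\begin{equation}
 \Da(\xi)\le\frac{1+o(1)}4\,\ln^2(1-v).
 \label{eq:split}
\end{equation}

For the parallel pair, put $M=2N$ and use the filter
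$A_{\vec u}=c\,t^{\,N-\vec u\cdot\vec J}$, with $0<t<1$ and
$c^2\sum_{i=0}^Mt^{2i}=M+1$. Its survival amplitude is
$c[s+t(1-s)]^M$, where $s=(1+\vec u\cdot\vec n)/2$. Integrating over $s$
gives
\[
 F=\frac{1+t}2\cdot\frac{2M+2}{2M+1}\cdot\frac{1-t^{2M+1}}{1-t^{2M+2}}
 \ge\frac{1+t}2,\qquad
 1-\xi=\frac2{M+2}\,\frac{\sum_{i=0}^M(i+1)t^{2i}}{\sum_{i=0}^Mt^{2i}}
 \le\frac1{N(1-t^2)} .
\]
For $v<1/2$, the choice $t^2=1-2v$ shows that
$\Dp(\xi)\le(1-\sqrt{1-2v})/2$.

Suppose now that $v\to0$. The two upper bounds behave as $v^2/4$ and
$v/2$. Since $F\to1$ and $1-(\xi-D)/F=(1-\xi)/F$, we have $E'\sim Nv$,
and Eq.~(\ref{eq:finite}) gives the same two expressions as lower
bounds. Therefore Eq.~(\ref{eq:square}) holds along every sequence for
which $\xi$ stays away from zero and $j(1-\xi)\to\infty$.

\subsection{Comparison at all scores}

These estimates also show that there is a $j_0$ such that
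\begin{equation}
 \Da(\xi)\le\frac34\,\Dp(\xi)\qquad
 \text{for all }j\ge j_0\text{ and }0<\xi\le\frac{2j}{2j+1},
 \label{eq:dom}
\end{equation}
that is, at every score that the parallel pair can reach. By
compactness, it is enough to check that the inequality eventually holds
along each sequence with $N\to\infty$ and $\xi\to\xi_*\in[0,1]$. For
$0<\xi_*<1$ this follows from Eq.~(\ref{eq:square}).

For $\xi_*=1$, convexity gives $-\ln(1-v)\le[2\ln2+o(1)]v$ in the
allowed range of $v$. Since $(\ln2)^2/2<1/4$, Eq.~(\ref{eq:split})
implies $\Da\le v/4$ for large $N$. Suppose that $\Dp\le v/3$ along a
subsequence. Then $F\ge5/6-o(1)$, and Eqs.~(\ref{eq:ineq}) and
(\ref{eq:Eprop}) yield
\[
 \Dp\ge[1-o(1)]\,\frac{F^2v}2\ge\left[\frac{25}{72}-o(1)\right]v ,
\]
which contradicts $\Dp\le v/3$. Hence $\Dp>v/3$ for large $N$, as
required.

For $\xi_*=0$, use the meter $f=\sqrt{1-\tau/2}+\sqrt{3\tau/2}\,u_z$
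with $\tau=4\xi^2\le1$. It has $\xi_f\ge2\xi/\sqrt3$ and
$q=(1-\tau)p^{N,N}+\tau p^{N+1,N+1}$. Convexity of $h^2$ in $q$ gives
\[
 h(p^{N,N},q)^2\le\tau\,h(p^{N,N},p^{N+1,N+1})^2=O(\xi^2/N^2).
\]
By Eq.~(\ref{eq:perf}), the alignment exceeds $\xi$ for large $N$, and
$\Da=O(\xi^2/N^2)$. For the parallel pair, either $\Dp\ge\xi/2$, or
Eqs.~(\ref{eq:ineq}) and (\ref{eq:Eprop}) give $2N\Dp\ge\xi^2/4$. In
both cases $\Dp\ge\xi^2/(8N)$. This completes the proof of
Eq.~(\ref{eq:dom}).

\section{Conclusions}

At large spin, the full-state tradeoff for spin-coherent pairs is
governed by one function of the score, the kinetic energy of an oriented
rotor. The least disturbance is linear in this energy for a parallel
pair and quadratic for an antiparallel pair. The constants are such that
one disturbance is the square of the other. The constant-factor
advantage found at the maximum-information endpoint in
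Ref.~\cite{Sacchi} thus becomes a factor of order $j$ at every fixed
score, and an exponentially large factor in the weak-measurement limit.
Equation~(\ref{eq:ineq}) traces the change of scaling to the
fluctuations of $\vec J^{\,2}$, which a product state can possess.

Some quantitative questions remain. In the window $1-I=O(1/j)$ we have
obtained bounds but not the exact limiting curves. We have not computed
the threshold $j_0$ in Eq.~(\ref{eq:dom}), and for smaller spins the
advantage is proved here only near $I=1/2$. For entangled signals the
exponent in Eq.~(\ref{eq:ent}) is optimal, while the best constant is
open.

\appendix

\section{Properties of the rotor energy}
\label{app:rotor}

The ground state $f_\mu$ of $-\nabla^2-\mu n_z$ is smooth, positive, and
nondegenerate \cite{ReedSimon}, and so depends only on $n_z$. Its
alignment $\xi(\mu)=\int\dn\,n_zf_\mu^2$ is continuous in $\mu$ and
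vanishes at $\mu=0$. Trial functions concentrated at the pole show that
$\xi(\mu)\ge-\varepsilon(\mu)/\mu\to1$ as $\mu\to\infty$. Every
$\xi\in[0,1)$ is therefore equal to some $\xi(\mu)$.

By the variational principle, any normalized $f$ with alignment $\xi$
has $\|\nabla f\|^2\ge E(\xi)$. For $\xi=\xi(\mu)$, the ground state has
$\|\nabla f_\mu\|^2=\varepsilon(\mu)+\mu\xi\le E(\xi)$, so it attains
the bound. Since $\varepsilon(\mu)\le\varepsilon(0)=0$, one has $E=0$
for $\xi\le0$. Thus $E$ is finite for $\xi<1$. It is convex and
nondecreasing by its definition, and hence continuous.

Using $-\nabla^2n_z=2n_z$ and $|\nabla n_z|^2=1-n_z^2$, the minimizer
satisfies
\[
 \xi=\int\dn\,f\,\nabla f\cdot\nabla n_z
 \le\Big[E(\xi)\int\dn\,(1-n_z^2)f^2\Big]^{1/2}
 \le\sqrt{E(\xi)(1-\xi^2)} .
\]
This is the inequality in Eq.~(\ref{eq:Eprop}).

For an upper bound take
$f=\sum_\ell[(2\ell+1)p^{k,k}_\ell]^{1/2}P_\ell$, whose energy is $k$ by
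Eq.~(\ref{eq:moments}). Its square is the likelihood of the
maximum-information measurement on $\psi^{k,k}$ \cite{Sacchi}, so its
alignment is $\xi_k$. The large-$k$ behavior of $\xi_k$ is known
\cite{BaganProduct}, and we derive the explicit bound needed here.

Write $p^{k,k}_\ell=(2\ell+1)\beta_\ell/(k+1)$ and
$y_\ell=(\ell+1)/(k+1)$. Then $\beta_0=1$ and
$\beta_{\ell+1}=\beta_\ell(1-y_\ell)/(1+y_\ell)$. The numbers
$w_\ell=\beta_\ell-\beta_{\ell+1}$, $0\le\ell\le k$, form a probability
distribution, and the Legendre recurrence gives
\[
 \xi_k=\sum_\ell2y_\ell\sqrt{\beta_\ell\beta_{\ell+1}}
 =\sum_\ell w_\ell\sqrt{1-y_\ell^2}.
\]
Summation by parts yields
\[
 \sum_\ell w_\ell(\ell+1)^2=\sum_\ell(2\ell+1)\beta_\ell=k+1,\qquad
 \sum_\ell w_\ell(\ell+1)^4
 =\sum_\ell(2\ell+1)(2\lambda_\ell+1)\beta_\ell=(k+1)(2k+1).
\]
Since $\sqrt{1-y^2}\ge1-y^2/2-y^4/2$, we obtain, for $k\ge2$,
\begin{equation}
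 1-\xi_k\le\frac1{2(k+1)}+\frac{2k+1}{2(k+1)^3}\le\frac1{2(k-1)} .
 \label{eq:xik}
\end{equation}
Hence $E(\xi)\le1/[2(1-\xi)]+2$. Together with the lower bound, this
proves the limit in Eq.~(\ref{eq:Eprop}).

\section{Distance between the sector distributions}
\label{app:hell}

We prove Eq.~(\ref{eq:h}). Every sequence with $a\to\infty$ has a
subsequence on which $b$ is constant or tends to infinity, so it
suffices to treat these two cases.

For constant $b$, Eq.~(\ref{eq:p}) gives
\[
 p^{a,b}_m=1-\frac b{a+1},\qquad
 p^{a,b}_{m+1}=\frac{b\,(a-b+3)}{(a+1)(a+2)} .
\]
Equations~(\ref{eq:Phi}) and (\ref{eq:q}) then imply
\[
 q_m=1-\frac{b+E_f}a+O(a^{-2}),\qquad
 q_{m+1}=\frac{b+E_f}a+O(a^{-2}).
\]
In both distributions the remaining sectors have total weight
$O(a^{-2})$. Thus $h^2=(\sqrt{b+E_f}-\sqrt b)^2/a+O(a^{-2})$.

For $b\to\infty$, write $p^{(i)}=p^{a+i,b+i}$ and
\[
 z_t=\frac{\lambda_\ell-m^2-S-t}{(a+t)(b+t)},\qquad z=z_K,\qquad
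 \nu=(a+K)(b+K).
\]
From now on the implied constants depend only on $f$.
Equation~(\ref{eq:p}) gives the exact relation
$p^{(t-1)}=(1-z_t)\,p^{(t)}$. The support of $p^{(K)}$ contains those of
$p=p^{(0)}$ and $q$. On this support $|z|\le1$ and
$z_t=z+O(|z|/b+1/\nu)$. Setting $\delta=z^2+|z|/b+1/\nu$, we find
\[
 \frac{p^{(i)}}{p^{(K)}}=\prod_{t=i+1}^K(1-z_t)=1-(K-i)z+O(\delta),
 \qquad
 \frac q{p^{(K)}}=1-(K-E_f)z+O(\delta).
\]
The inequality $|\sqrt{1+y}-1-y/2|\le y^2/2$, valid for $y\ge-1$, now
gives
\[
 \sqrt{q_\ell}-\sqrt{p_\ell}
 =\sqrt{p_\ell^{(K)}}\left[\frac{E_f}2\,z+O(\delta)\right].
\]
Let $\|\cdot\|$ be the root-mean-square norm with respect to $p^{(K)}$.
Applying Eq.~(\ref{eq:moments}) to $(a+K,b+K)$, we have
$\|z\|=\nu^{-1/2}$ and $\|z^2\|\le3/(b\sqrt\nu)$. Since $\sqrt\nu\ge b$,
it follows that $\|\delta\|=O(1/(b\sqrt\nu))$. Therefore
\begin{equation}
 h(p,q)=\frac{E_f}{2\sqrt{ab}}\,\big[1+O(1/b)\big],
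\end{equation}
which is equivalent to Eq.~(\ref{eq:h}) when $b\to\infty$.

\section{An entangled signal with disturbance of order $j^{-4}$}
\label{app:ent}

Take $\ket\psi=\sum_{\ell=0}^N\sqrt{p_\ell}\,\ket{\ell,0}$ with
\[
 p_\ell=(2\ell+1)\,w(\lambda_\ell),\qquad
 w(\lambda)=c\left(1-\frac\lambda{\lambda_{N+1}}\right)_+^4 ,
\]
where the subscript $+$ denotes the positive part. Normalization gives
$c=O(N^{-2})$. Fix a polynomial meter of degree $K$ with $\xi_f>\xi$,
and expand $\Phi P_\ell=\sum_{\ell'}t_{\ell\ell'}P_{\ell'}$.

The coefficients $t_{\ell\ell'}$ are nonnegative, being averages of
squared Clebsch-Gordan coefficients, and vanish for $|\ell-\ell'|>K$.
Comparing values and derivatives at $n_z=1$ gives
$\sum_{\ell'}t_{\ell\ell'}=1$ and
$\sum_{\ell'}t_{\ell\ell'}\lambda_{\ell'}=\lambda_\ell+E_f$. By Legendre
orthogonality, the weights of $\psi\otimes f$ are
\[
 q_\ell=(2\ell+1)\sum_{\ell'}t_{\ell\ell'}\,w(\lambda_{\ell'}),
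\]
and they vanish for $\ell>N+K$.

For $\ell\le N+K$ the differences $\lambda_{\ell'}-\lambda_\ell$ that
occur are $O(N)$, while their mean is $E_f$. With
$\delta_\ell=(1-\lambda_\ell/\lambda_{N+1})_+$, a second-order Taylor
expansion of $w$ gives
\[
 |q_\ell-p_\ell|
 =O\big((2\ell+1)\,c\,N^{-2}(\delta_\ell+N^{-1})^2\big).
\]
For $\ell\le N$ one has $\delta_\ell\ge2/(N+2)$, so
$(q_\ell-p_\ell)^2/p_\ell=O((2\ell+1)cN^{-4})$. Each of the $K$ further
sectors has $q_\ell=O(N^{-5})$. Hence
\[
 h(p,q)^2\le\sum_{\ell\le N}\frac{(q_\ell-p_\ell)^2}{p_\ell}
 +\sum_{\ell>N}q_\ell=O(N^{-4}),
\]
and Eq.~(\ref{eq:perf}) gives $D(\xi)=O(j^{-4})$.

\section{The optimal endpoint output has $m=0$}
\label{app:m0}

Reference~\cite{Sacchi} shows that the best fidelity of the antiparallel
pair at maximum information is the largest eigenvalue of
\[
 Q_j=\int\dn\,L(n_z)\,\ket{\psi_{\vec n}}\bra{\psi_{\vec n}} .
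\]
Here the likelihood $L$ is the square of a nonzero polynomial, and we
have changed variables by $g\to g^{-1}$, which preserves $n_z$. That
work found numerically, for $j\le5$, that the largest eigenvalue belongs
to the $m=0$ block, and left the general case open.

Write $Q_j=BB^\dagger$, where
$B\varphi=\int\dn\,\sqrt L\,\varphi\,\psi_{\vec n}$ for
$\varphi\in L^2(S^2)$. By Eq.~(\ref{eq:char}), $B^\dagger B$ has the
integral kernel
\[
 \sqrt{L(n_z)}\left(\frac{1+\vec n\cdot\vec n'}2\right)^{2j}
 \sqrt{L(n_z')},
\]
which is strictly positive almost everywhere. By the Perron-Frobenius
theorem for positivity-improving operators \cite{ReedSimon}, its largest
eigenvalue is simple and has a positive eigenfunction $\varphi$. The
kernel is invariant under rotations about $\vec z$, and by uniqueness so
is $\varphi$. The largest eigenvalue of $Q_j$ is therefore simple for
every $j$, and its eigenvector $B\varphi$ has $m=0$.

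\begin{thebibliography}{99}
\bibitem{FuchsPeres} C. A. Fuchs and A. Peres, Phys. Rev. A {\bf 53},
2038 (1996).
\bibitem{Banaszek} K. Banaszek, Phys. Rev. Lett. {\bf 86}, 1366 (2001).
\bibitem{BanaszekDevetak} K. Banaszek and I. Devetak, Phys. Rev. A
{\bf 64}, 052307 (2001).
\bibitem{MistaFiurasek} L. Mi\v{s}ta, Jr. and J. Fiur\'a\v{s}ek,
{\it Optimal partial estimation of quantum states from several copies},
arXiv:quant-ph/0606112.
\bibitem{SacchiSCS} M. F. Sacchi, Phys. Rev. A {\bf 75}, 012306 (2007).
\bibitem{GisinPopescu} N. Gisin and S. Popescu, Phys. Rev. Lett.
{\bf 83}, 432 (1999).
\bibitem{MassarPopescu} S. Massar and S. Popescu, Phys. Rev. Lett.
{\bf 74}, 1259 (1995).
\bibitem{BaganProduct} E. Bagan, M. Baig, and R. Mu\~noz-Tapia, Phys.
Rev. A {\bf 64}, 022305 (2001).
\bibitem{BaganOpt} E. Bagan, M. Baig, A. Brey, R. Mu\~noz-Tapia, and
R. Tarrach, Phys. Rev. Lett. {\bf 85}, 5230 (2000).
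\bibitem{PeresScudo} A. Peres and P. F. Scudo, Phys. Rev. Lett.
{\bf 86}, 4160 (2001).
\bibitem{Zhang} S. Zhang, X. Zou, C. Li, C. Jin, and G. Guo,
{\it Information-disturbance tradeoff in sending direction information
via antiparallel quantum spin}, arXiv:1106.6170.
\bibitem{Sacchi} M. F. Sacchi, {\it Full-state information-disturbance
tradeoff for direction estimation with antiparallel spin-coherent
pairs}, arXiv:2606.18040.
\bibitem{MarvianSpekkens} I. Marvian and R. W. Spekkens, New J. Phys.
{\bf 15}, 033001 (2013).
\bibitem{Werner} R. F. Werner, Phys. Rev. A {\bf 58}, 1827 (1998).
\bibitem{Herasymenko} Y. Herasymenko, J. Lin, P. Verduyn Lunel, and
D. Grinko, {\it Approximate cloning of structured pure states},
arXiv:2610.06723.
\bibitem{ChiribellaYang} G. Chiribella and Y. Yang, {\it Optimal
asymptotic cloning machines}, arXiv:1404.0990.
\bibitem{FeiWang} J. Fei and J. Wang, {\it Asymptotically optimal
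mixed-state cloning}, arXiv:2609.35986.
\bibitem{Edmonds} A. R. Edmonds, {\it Angular Momentum in Quantum
Mechanics} (Princeton University Press, Princeton, 1957).
\bibitem{Hayashi} M. Hayashi, Commun. Math. Phys. {\bf 347}, 3 (2016).
\bibitem{ReedSimon} M. Reed and B. Simon, {\it Methods of Modern
Mathematical Physics IV: Analysis of Operators} (Academic Press, New
York, 1978), Sec.~XIII.12.
\end{thebibliography}
\end{document}
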